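\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Wr}{\operatorname{Wr}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{On a question of A. Eremenko and A. Gabrielov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eremenko and Gabrielov found an identity for polynomial solutions of $p''-h'p'+Hp=0$ with $h$ an odd cubic, and asked for an analog for other polynomials $h$. We prove one for every $h$, and for every second order equation with polynomial coefficients. We also give a version for equations of higher order.
\end{abstract}
\maketitle

\section{Introduction}
Let $h$ and $H$ be polynomials such that the equation
\begin{equation}\label{eq}
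p''-h'p'+Hp=0
\end{equation}
has a monic polynomial solution $p$ of degree $n\ge1$. For $h=x^3/3+ax$, it was conjectured in \cite{EG} and proved by Mukhin and Tarasov \cite{MT} that
\begin{equation}\label{EG}
\Big(p^2(-x)-\frac{c}{p^2(x)}\Big)e^{h(x)}=\frac{d}{dx}\Big(\frac{q(x)}{p(x)}\,e^{h(x)}\Big),
\end{equation}
where $q$ is a polynomial and $c$ is the derivative of the characteristic polynomial of the spectral problem. Section 3 of \cite{EG} leaves open whether there is any analog for other $h$.

We answer this question. If $h$ is odd of degree $m+1$, then \eqref{EG} holds with $s(x)p^2(-x)$ in place of $p^2(-x)$. Here $s$ is a polynomial of degree at most $m-2$ whose coefficients are explicit Pfaffians, and $c$ is the Jacobian of the spectral problem. The bound $m-2$ is sharp for all $n$, so \eqref{EG} itself fails in every odd degree above three. For arbitrary $h$, the first term becomes a determinant formed from the cohomology classes of $p^2,xp^2,\dots,x^{m-2}p^2$.

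Both statements come from our main result, Theorem \ref{main}. It applies to any equation $Ap''-Bp'+Hp=0$ with polynomial coefficients, needs no genericity assumption, and gives the antiderivative explicitly. The steepest descent and bispectral duality used in \cite{MT} are replaced by a comparison of two determinants.

The closest work after \cite{MT} known to us is by Bertola, Chavez-Heredia and Grava. In \cite{BCG1} they characterize multiple eigenvalues for cubic $h$ by the vanishing of the periods of $p^2$. In \cite{BCG2} they show, for general $A,B$, that $p$ satisfies an excess of orthogonality relations. The vanishing statement in Lemma \ref{ell} is an algebraic form of that property; the new point is the exact value of the constant. Lemma \ref{pade} is a standard computation with semiclassical orthogonal polynomials going back to Laguerre, compare \cite{MOS}.

\medskip

Section \ref{prelim} fixes the notation. Section \ref{two} compares the two determinants, and Section \ref{jac} identifies the Jacobian. The main theorem is proved in Section \ref{id} and applied to odd $h$ in Section \ref{odd}. Section \ref{high} treats equations of order $k+1$ with $k$ polynomial solutions. There we impose a non-resonance condition, automatic when $A=1$ and $B=h'$, and we find the constant only up to sign.

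\section{Preliminary remarks}\label{prelim}
Fix $m\ge1$ and $A,B\in\C[x]$ with $\deg A\le m+1$, $\deg B\le m$. Let $\alpha$ be the coefficient of $x^{m+1}$ in $A$, let $\beta$ be the coefficient of $x^m$ in $B$, and put $\lambda_j=\beta-j\alpha$. The operators
\[
Dq=(Aq)'+Bq,\qquad Eq=Bq-Aq'
\]
are formally adjoint to each other. With dots standing for lower powers of $x$,
\begin{equation}\label{lead}
Ex^j=\lambda_jx^{j+m}+\dots,\qquad Dx^{-j-m-1}=\lambda_jx^{-j-1}+\dots.
\end{equation}
For rational functions, $f\sim g$ means $f-g\in D\,\C(x)$.

We speak of the \emph{exponential case} if $A=1$ and $B=h'$ is monic of degree $m$. Any equation \eqref{eq} with $\deg h\ge2$ takes this form after rescaling $x$. In this case all $\lambda_j$ equal $1$, and $(Dq)e^h=(qe^h)'$, $(Eq)e^{-h}=-(qe^{-h})'$.

Let $P_d$ be the space of polynomials of degree \emph{less} than $d$. For $f_1,\dots,f_d\in P_d$, let $|f_1,\dots,f_d|$ be their determinant in the basis $1,x,\dots,x^{d-1}$. The number of entries shows which $d$ is meant, and $(f_j)_{j<d}$ abbreviates the string $f_0,\dots,f_{d-1}$.

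For a monic polynomial $W$ of degree $w$, let $N_W(f)$ be the product of the values of $f$ at the roots of $W$, counted with multiplicity. It is the determinant of multiplication by $f$ on $\C[x]/(W)$. Passing to the basis $(x^j)_{j<w},(Wx^j)_{j<d}$ gives, for $g_i\in P_{w+d}$ and $f_i\in P_d$,
\begin{equation}\label{div}
|g_1,\dots,g_w,Wf_1,\dots,Wf_d|=|g_1\bmod W,\dots,g_w\bmod W|\cdot|f_1,\dots,f_d|.
\end{equation}

Call $A,B$ \emph{non-resonant} if $\lambda_j\ne0$ for all $j\ge0$. Then $\C[x]=P_m\oplus E\,\C[x]$ by \eqref{lead}. We denote by $[f]$ the component of $f$ in $P_m$, which represents the cohomology class of $f$. For $f_i\in P_{m+d}$,
\begin{equation}\label{red}
|f_1,\dots,f_m,(Ex^j)_{j<d}|=\lambda_0\cdots\lambda_{d-1}\,\big|[f_1],\dots,[f_m]\big|.
\end{equation}
Non-resonance is assumed only where we say so.

Put
\[
\Phi(x,y)=\frac{B(x)-B(y)}{x-y}+\frac{\partial}{\partial x}\,\frac{A(x)-A(y)}{x-y}.
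\]
This is a polynomial of total degree less than $m$. When a functional or a determinant is applied to a polynomial in $x$ and $y$, it acts in the variable $y$.

\begin{lem}\label{pade}
Let $\ell$ be a linear functional on $\C[y]$, let $W$ be a monic polynomial, and put
\[
Q(x)=\ell\Big(\frac{W(x)-W(y)}{x-y}\Big),\qquad G(x)=\sum_{j\ge0}\ell(y^jW)\,x^{-j-1}.
\]
Then, as formal Laurent series in $x^{-1}$,
\[
\ell(\Phi)-D(Q/W)=D(G/W)-\sum_{j\ge0}\ell(Ey^j)\,x^{-j-1}.
\]
\end{lem}
\begin{proof}
Direct differentiation gives $D_x(x-y)^{-1}-E_y(x-y)^{-1}=\Phi$. Expand in powers of $x^{-1}$ and apply $\ell$. For $F=\sum_j\ell(y^j)x^{-j-1}$ we get $DF=\ell(\Phi)+\sum_j\ell(Ey^j)x^{-j-1}$. It remains to note that $WF=Q+G$.
\end{proof}

\begin{lem}\label{common}
Let $A(a)=0$. Suppose that $(x-a)^e$ divides $Ef$ but not $f$, for some polynomial $f$. Then there is a linear functional on $\C[x]$ which is nonzero on $P_e$ and vanishes on $E\,\C[x]$ and on $(x-a)^e\C[x]$.
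\end{lem}
\begin{proof}
Since $A(a)=0$, the operator $E$ acts on the finite-dimensional space $\C[x]/(x-a)^e$. It has a kernel there, so it is not onto.
\end{proof}

\section{Two determinants}\label{two}
In Sections \ref{two}--\ref{odd}, $p$ is a monic polynomial of degree $n\ge1$ and $H$ is a polynomial such that
\[
Lp=0,\qquad L=A\,\partial^2-B\,\partial+H,\qquad \partial=d/dx.
\]
Comparing degrees shows that $H=n\lambda_{n-1}x^{m-1}+\dots$. In particular $LP_n\subset P_{n+m-1}$. Put $Kq=p'q-pq'$. Since $Bp'-Ap''=Hp$, we have
\begin{equation}\label{EK}
EKq=p\,Lq.
\end{equation}

\begin{prop}\label{det}
For all $r_1,\dots,r_m\in P_{n+m}$,
\[
|pr_1,\dots,pr_m,(Ex^j)_{j<2n}|=N_p(A)\,|(Lx^j)_{j<n},r_1,\dots,r_m|.
\]
\end{prop}
\begin{proof}
Suppose that $A$ vanishes at a root $a$ of $p$ of multiplicity $e$. Since $Ep'=Hp$, Lemma \ref{common} applies with $f=p'$. Its functional kills every entry on the left, so both sides are zero.

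Otherwise each root of $p$ is a nonsingular point of $L$. Hence it is simple, and $N_p(p')\ne0$. We have $Kq\equiv p'q \bmod p$, so \eqref{div} gives
\[
|(Kx^j)_{j<n},(px^j)_{j<n}|=N_p(p').
\]
Use these $2n$ polynomials in place of the monomials $x^j$, $j<2n$. By \eqref{EK}, the left side multiplied by $N_p(p')$ equals
\[
|pr_1,\dots,pr_m,(pLx^j)_{j<n},(E(px^j))_{j<n}|.
\]
Move the last $n$ entries to the front and apply \eqref{div}. As $E(pq)\equiv-Ap'q\bmod p$, the result is
\[
(-1)^{n(n+m)}N_p(-Ap')\,|r_1,\dots,r_m,(Lx^j)_{j<n}|.
\]
This is $N_p(p')$ times the right side.
\end{proof}

\section{The Jacobian}\label{jac}
For $r_1,\dots,r_{m-1}\in P_{n+m-1}$, put
\[
\Delta(r_1,\dots,r_{m-1})=|(Lx^j)_{j<n},r_1,\dots,r_{m-1}|,\qquad J=\Delta(p,xp,\dots,x^{m-2}p).
\]
By \eqref{div}, $J$ is the determinant of the operator $q\mapsto Lq\bmod p$ on $P_n$.

For given $A,B,n$, the spectral problem $Lp=0$ is a system of $n+m-1$ equations. Its unknowns are the coefficients of $1,\dots,x^{n-1}$ in $p$ and of $1,\dots,x^{m-2}$ in $H$. The partial derivatives of $Lp$ in these unknowns are the entries of $J$. Thus \emph{$J$ is the Jacobian of the spectral problem.}

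\begin{lem}\label{hess}
{\rm(i)} If $m=2$, then $L$ preserves $P_{n+1}$, and $J=\frac{d}{d\mu}\det(L+\mu)\big|_{\mu=0}$ on this space.

{\rm(ii)} Let $N_p(A)\ne0$, let $t=(t_1,\dots,t_n)$ be the roots of $p$, and let
\[
S(z)=\sum_i\int^{z_i}\frac BA\,dx-2\sum_{i<j}\log(z_i-z_j).
\]
Then $J=N_p(A)\det\big(\partial_i\partial_jS(t)\big)$.
\end{lem}
\begin{proof}
For (i), compute the determinant on the basis $1,\dots,x^{n-1},p$ and use $(L+\mu)p=\mu p$.

For (ii), put $p_z=\prod_i(x-z_i)$. Then $(Lp_z)(z_j)/p_z'(z_j)=-A(z_j)\,\partial_jS(z)$. Differentiate in $z_i$ at $z=t$, where $Lp_z=0$. With $p_i=p/(x-t_i)$, we obtain
\[
(Lp_i)(t_j)/p'(t_j)=A(t_j)\,\partial_i\partial_jS(t).
\]
The left side is the matrix of $q\mapsto Lq\bmod p$ in the basis $p_1,\dots,p_n$.
\end{proof}

\begin{cor}\label{norm}
If $A,B$ are non-resonant, then
\[
\lambda_0\cdots\lambda_{2n-1}\,\big|[p^2],[xp^2],\dots,[x^{m-1}p^2]\big|=N_p(A)\,J.
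\]
\end{cor}
\begin{proof}
Take $r_i=x^{i-1}p$ in Proposition \ref{det} and use \eqref{red}.
\end{proof}

For $m=1$ this gives the norms of the classical orthogonal polynomials. For Fuchsian equations it should be viewed as Gaudin's norm formula (see \cite{MV}) in the separated variables of \cite{Sk}, and we do not claim that case as new.

\section{The identity}\label{id}
Fix $r_1,\dots,r_{m-1}\in P_{n+m-1}$ and define a functional on $P_{2n+m-1}$ by
\[
\ell(f)=|pr_1,\dots,pr_{m-1},f,(Ex^j)_{j<2n-1}|.
\]
By \eqref{lead}, the polynomial $f_0=\lambda_{2n-1}x^{n+m-1}p-Ex^{2n-1}$ lies in $P_{2n+m-1}$.

\begin{lem}\label{ell}
The functional $\ell$ vanishes on $EP_{2n-1}$ and on $pP_{n+m-1}$. Moreover, $\ell(f_0)=N_p(A)\,\Delta(r_1,\dots,r_{m-1})$.
\end{lem}
\begin{proof}
The vanishing on $EP_{2n-1}$ is clear. The map $P_{2n-1}\to\C[x]/(p)$ induced by $E$ kills the $n$-dimensional space $KP_n$ by \eqref{EK}, so its rank is less than $n$. Hence $EP_{2n-1}+pP_{n+m-1}$ is a proper subspace of $P_{2n+m-1}$. For $f\in pP_{n+m-1}$ it contains all entries of $\ell(f)$, so $\ell(f)=0$.

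Appending the monic polynomial $x^{n+m-1}p$ as a last entry does not change the determinant $\ell(f_0)$. We may then replace $f_0$ by $-Ex^{2n-1}$. Exchanging this entry with the last one gives
\[
\ell(f_0)=|pr_1,\dots,pr_{m-1},px^{n+m-1},(Ex^j)_{j<2n}|.
\]
Now apply Proposition \ref{det} with $r_m=x^{n+m-1}$.
\end{proof}

\begin{thm}\label{main}
Let $p$ be a monic polynomial of degree $n\ge1$ with $Ap''-Bp'+Hp=0$. For all $r_1,\dots,r_{m-1}\in P_{n+m-1}$,
\[
\ell(\Phi)-\frac{N_p(A)\,\Delta(r_1,\dots,r_{m-1})}{p^2(x)}=D\Big(\frac{Q(x)}{p(x)}\Big),
\qquad Q(x)=\ell\Big(\frac{p(x)-p(y)}{x-y}\Big).
\]
In particular, for $r_i=x^{i-1}p$ the numerator is $N_p(A)J$.
\end{thm}
\begin{proof}
Extend $\ell$ to all polynomials in any way, and apply Lemma \ref{pade} with $W=p$. By Lemma \ref{ell},
\[
G=\ell(y^{n+m-1}p)\,x^{-n-m}+\dots,\qquad \sum_j\ell(Ey^j)x^{-j-1}=\ell(Ey^{2n-1})\,x^{-2n}+\dots.
\]
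Using \eqref{lead}, we get
\[
\ell(\Phi)-D(Q/p)=\ell(f_0)\,x^{-2n}+O(x^{-2n-1}).
\]
The left side multiplied by $p^2$ is a polynomial, so it is the constant $\ell(f_0)$. This constant is given by Lemma \ref{ell}.
\end{proof}

\begin{cor}\label{allh}
In the exponential case, for every $h$,
\[
\Big|\,[p^2],[yp^2],\dots,[y^{m-2}p^2],\ \frac{h'(x)-h'(y)}{x-y}\,\Big|\ \sim\ \frac{J}{p^2(x)}.
\]
Moreover, $J=0$ if and only if $sp^2e^{-h}=(qe^{-h})'$ for some polynomials $q$ and $s$ with $s\ne0$, $\deg s\le m-2$.
\end{cor}
\begin{proof}
The formula follows from Theorem \ref{main} and \eqref{red}. The existence of $s$ and $q$ means that $[p^2],\dots,[y^{m-2}p^2]$ are linearly dependent. If they are, then $J=0$ by Corollary \ref{norm}.

If they are not, the left side is a nonzero element of $P_m$, because the coefficients of $1,x,\dots,x^{m-1}$ in $\Phi$ form a basis of $P_m$. Such an element is not of the form $Dq$, since $q$ could have no poles and $D$ raises degrees by $m$. Hence $J\ne0$.
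\end{proof}

For $m=2$ the second statement is the criterion of \cite{BCG1}.

\section{When $h(x)$ is odd}\label{odd}
Let $m=2\nu$, let $B=h'$ be even and monic of degree $m$, and let $A=\epsilon$ be a constant. The case of interest is $\epsilon=1$; other values are needed in Proposition \ref{sharp}. All $\lambda_j$ equal $1$, and $(Eq)(-x)=D\big(q(-x)\big)$. Therefore $[f](-x)\sim f(-x)$ for every polynomial $f$.

For $f,g\in P_m$, let $\omega(f,g)$ be the coefficient of $x^{-1}$ in the expansion of $f(-x)g(x)/B(x)$ at infinity. This form is skew-symmetric. Given $r_1,\dots,r_{m-1}\in P_{n+m-1}$, put
\[
\Omega=\big(\omega([pr_i],[pr_j])\big)_{i,j=1}^{m-1},\qquad \sigma=(-1)^{\nu(\nu-1)/2}.
\]
Let $\Omega_i$ be $\Omega$ with the $i$-th row and column deleted. The Pfaffian of the empty matrix is $1$.

\begin{thm}\label{pf}
We have
\[
\sigma\sum_{i=1}^{m-1}(-1)^{i-1}\Pf\Omega_i\cdot r_i(-x)\,p(-x)\ \sim\ \frac{\epsilon^n\Delta(r_1,\dots,r_{m-1})}{p^2(x)}.
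\]
In particular, taking $r_i=x^{i-1}p$,
\[
s(x)\,p^2(-x)\sim\frac{\epsilon^nJ}{p^2(x)},\qquad s(x)=\sigma\sum_{i=1}^{m-1}\Pf\Omega_i\cdot x^{i-1}.
\]
If $\epsilon J\ne0$, then every $\tilde s\in P_{m-1}$ such that $\tilde s(x)p^2(-x)\sim c/p^2(x)$ for some $c\in\C$ is a scalar multiple of $s$.
\end{thm}
\begin{proof}
The value $\omega(x^i,x^j)$ is $0$ for $i+j<m-1$ and $(-1)^i$ for $i+j=m-1$. So the Gram matrix of the monomials has Pfaffian $\sigma$, and
\[
|f_1,\dots,f_m|=\sigma\Pf\big(\omega(f_i,f_j)\big),\qquad f_i\in P_m.
\]
Next,
\[
\frac{\Phi(x,y)}{B(y)}=\frac1{y-x}+O(y^{-m-1}),
\]
so $\omega\big(f,\Phi(x,\cdot)\big)=f(-x)$ for $f\in P_m$. Take $f_i=[pr_i]$ for $i<m$ and $f_m=\Phi(x,\cdot)$, and expand the Pfaffian along the last column. By \eqref{red},
\[
\ell(\Phi)=\sigma\sum_{i=1}^{m-1}(-1)^{i-1}\Pf\Omega_i\cdot[pr_i](-x).
\]
Theorem \ref{main} now gives both formulas.

For the last claim, subtract a multiple of $s$ to make $c=0$. Then $\tilde s(x)p^2(-x)=Dq$, and $q$ has no poles because $\epsilon\ne0$. Thus $[\tilde s(-x)p^2(x)]=0$, and $\tilde s=0$ by Corollary \ref{norm}.
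\end{proof}

For $m=2$ and $\epsilon=1$ we get $r(-x)p(-x)\sim\Delta(r)/p^2(x)$ for all $r$ of degree at most $n$. With Lemma \ref{hess}(i), this is \eqref{EG}. It also contains \cite[Theorem 7.1]{MT}. Indeed, let $h=x^3/3+ax$, $e_j=x^j/j!$ and $p=\sum p_je_j$. The matrix of $L$ in the basis $e_0,\dots,e_n$ is symmetric about the antidiagonal, so the functional $e_j\mapsto p_{n-j}$ kills the hyperplane $LP_{n+1}$. So does $\Delta$, and $\Delta(1)=(-1)^nn!$. Hence $\Delta(e_j)=(-1)^np_{n-j}$.

For an example with $m=4$, take $h'=(x^2-t^2)(x^2-u^2)$ and $p=x-t$. The theorem reads
\[
(t^2-u^2)(x^2-u^2)(x+t)^2\sim\frac{2t(t^2-u^2)}{(x-t)^2}.
\]

\begin{prop}\label{sharp}
For every even $m\ge2$ and every $n\ge1$, there is an equation \eqref{eq}, with $h$ odd of degree $m+1$ and a solution $p$ of degree $n$, for which $\tilde s(x)p^2(-x)\sim c/p^2(x)$ is impossible for all $c\in\C$ and all nonzero $\tilde s$ of degree less than $m-2$.
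\end{prop}
\begin{proof}
Choose $B$ with a simple root $t$; necessarily $t\neq0$. For $\epsilon=0$, the equation $Lp=0$ has the solution $p=(x-t)^n$, $H=nB/(x-t)$. Here $L(x-t)^j=(n-j)B\cdot(x-t)^{j-1}$, so $J=n!\,B'(t)^n\ne0$. By the implicit function theorem, this solution extends analytically to small $\epsilon$.

For $\epsilon=0$ we have $[f]=f\bmod B$. Put $B_1=B/(x^2-t^2)$ and $r_i=x^{i-1}p$. The $(i,j)$ entry of $\Omega$ is then the coefficient of $x^{-1}$ in
\[
(-x)^{i-1}x^{j-1}(x^2-t^2)^{2n-1}/B_1.
\]
The residue pairing on $\C[x]/(B_1)$ is nondegenerate, and $x^2-t^2$ is coprime to $B_1$. Hence $\Pf\Omega_{m-1}\ne0$.

By continuity, $J\ne0$ and $\deg s=m-2$ for small $\epsilon\ne0$. The last claim of Theorem \ref{pf} excludes $\tilde s$. Finally, the substitution $x\mapsto\epsilon^{1/(m+1)}x$ brings the equation to the form \eqref{eq} with $h$ odd.
\end{proof}

\section{When the order is greater than two}\label{high}
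Let $u_1,\dots,u_k$ be monic polynomials of degrees $1\le n_1<\dots<n_k$. Denoting Wronskians by $\Wr$, put
\[
V=\prod_{i<j}(n_j-n_i),\qquad W=\frac{\Wr(u_1,\dots,u_k)}V,\qquad Kq=-\frac{\Wr(u_1,\dots,u_k,q)}V.
\]
Then $W$ is monic of degree $w=\sum n_i-k(k-1)/2\ge k$, and $K=-W\partial^k+W'\partial^{k-1}+\dots$. The coefficient of $\partial^i$ in $K$ has degree at most $w-k+i$, and
\[
Kx^j=-\prod_i(j-n_i)\,x^{j+w-k}+\dots.
\]
We shall use Jacobi's identity, valid for any string $v$ of functions:
\begin{equation}\label{jacobi}
\Wr\big(\Wr(v,f),\Wr(v,g)\big)=\Wr(v)\Wr(v,f,g).
\end{equation}

Let $L=A\partial^{k+1}-B\partial^k+\dots$ have polynomial coefficients and annihilate $u_1,\dots,u_k$. The operator $EK-WL$ has order less than $k$ and kills all $u_i$. Therefore
\begin{equation}\label{EKW}
EK=WL.
\end{equation}

Fix $M\ge w+k$. Let $I=\{0,\dots,M-1\}\setminus\{n_1,\dots,n_k\}$ and $C=V^{-1}\prod_i(M-1-n_i)!$. For $g=(g_1,\dots,g_w)$ with $g_i\in P_{M+w-k}$, put
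\[
\langle g\rangle=|(Kx^j)_{j\in I},g_1,\dots,g_w|.
\]
Below, $\pm$ is a sign depending only on $m$, $M$ and the degrees $n_i$.

\begin{lem}\label{hook}
For generic $u_1,\dots,u_k$ the roots of $W$ are simple. For all $u_1,\dots,u_k$ we have $\langle(Wx^j)_{j<w}\rangle=\pm C\,N_W(W')$.
\end{lem}
\begin{proof}
Let $k=1$, $W=p$, $w=n$. In the definition of $\langle\,\cdot\,\rangle$ we may replace $x^{n+i}$ by $px^i$ for $i\ge1$, and $K(px^i)=-ip^2x^{i-1}$. Applying \eqref{div} first with $p^2$ and then with $p$, we get
\begin{equation}\label{base}
\langle(pfx^j)_{j<n}\rangle=\pm(M-1-n)!\,N_p(p'f),\qquad \deg f\le M-1-n.
\end{equation}
The case $f=1$ starts an induction on $k$.

Add a polynomial $u_{k+1}$ and mark the new objects by a tilde. We have $\tilde w=w+n_{k+1}-k$ and $Ku_{k+1}=-(\tilde V/V)\tilde W$. Suppose that $W$ has simple roots. Then the polynomials $Kq$, $q\in P_{k+1}$, have no common zero, so one of them is coprime to $W\tilde W$. Replace $u_{k+1}$ by $u_{k+1}+zq$. For all but finitely many $z$, the new $\tilde W$ has simple roots and is coprime to $W$. This proves the first claim, and shows that $N_W(\tilde WW')\ne0$ generically.

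Put $K_0=\tilde W'-\tilde W\partial$. Formula \eqref{EKW} for $L=-\tilde K$ gives $K_0K=-W\tilde K$. We compute
\[
X=\big|(K_0Kx^j)_{j\in\tilde I},\ (K_0(Wx^j))_{j<w},\ (W\tilde Wx^j)_{j<\tilde w}\big|
\]
in two ways. By \eqref{div},
\[
X=\pm N_W(\tilde WW')\,\langle(\tilde Wx^j)_{j<\tilde w}\rangle^\sim.
\]
On the other hand, $K_0$ kills $\tilde W$, and
\[
\big|(Kx^j)_{j\in\tilde I},(Wx^j)_{j<w},\tilde W\big|=\pm(V/\tilde V)\,\langle(Wx^j)_{j<w}\rangle.
\]
So $X$ is, up to sign, the product of this number and the determinant \eqref{base} for $p=\tilde W$, $f=W$, with $M+w-k$ in place of $M$. By the induction hypothesis,
\[
X=\pm\tilde C\,N_W(W')\,N_{\tilde W}(\tilde W'W).
\]
Since $N_{\tilde W}(W)=\pm N_W(\tilde W)$, cancelling $N_W(\tilde WW')$ proves the formula generically. Both sides are polynomial in the $u_i$, so it always holds.
\end{proof}

\begin{prop}\label{detk}
For all $r_1,\dots,r_m\in P_{M+m-k}$,
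\[
C\,|Wr_1,\dots,Wr_m,(Ex^j)_{j<M+w-k}|=\pm N_W(A)\,|(Lx^j)_{j\in I},r_1,\dots,r_m|.
\]
\end{prop}
\begin{proof}
Choose $g$ with $\langle g\rangle\ne0$; this is possible as the $Kx^j$, $j\in I$, have distinct degrees. The determinant
\[
|Wr_1,\dots,Wr_m,(EKx^j)_{j\in I},Eg_1,\dots,Eg_w|
\]
is $\langle g\rangle$ times the determinant on the left. By \eqref{EKW} and \eqref{div}, it is also $\pm|(Eg_i\bmod W)_i|$ times the determinant on the right. So we must show that
\begin{equation}\label{need}
C\,|(Eg_i\bmod W)_i|=\pm N_W(A)\,\langle g\rangle.
\end{equation}

Let $a$ be a root of $W$ of multiplicity $e$. As $W'$ is a coefficient of $K$, some $Kq$ vanishes at $a$ to an order $d<e$, while $W$ divides $EKq$. If $A(a)=0$, both sides of \eqref{need} vanish by Lemma \ref{common}. If $A(a)\ne0$, then $d=0$, for otherwise $EKq$ would vanish to order $d-1$.

We may therefore assume that some $f=Kq$ is coprime to $W$. From $Ef\equiv0$ we get $fEg_i\equiv A(f'g_i-fg_i')\bmod W$. Thus \eqref{need} follows from
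\[
C\,|((f'g_i-fg_i')\bmod W)_i|=\pm N_W(f)\,\langle g\rangle.
\]
This is a polynomial identity in $u_1,\dots,u_k,q,g$ which does not involve $L$, so we may assume that $W$ has simple roots. By \eqref{jacobi}, both sides are alternating $w$-forms on the $w$-dimensional space $P_{M+w-k}/KP_M$. By Lemma \ref{hook}, the polynomials $(Wx^j)_{j<w}$ form a basis of this space and the two sides agree on it.
\end{proof}

Now let $A,B$ be non-resonant. By \eqref{EKW}, the coefficient of $\partial^i$ in $L$ has degree at most $m-k+i$, and
\begin{equation}\label{Llead}
Lx^j=-\lambda_{j+w-k}\prod_i(j-n_i)\,x^{j+m-k}+\dots.
\end{equation}
Taking $j=0$ shows that $m\ge k$. Let $\psi_i$ be the multiple of $\Wr(u_1,\dots,\widehat{u_i},\dots,u_k)/W^2$ normalized by $\psi_i=x^{k-1-w-n_i}+\dots$. For $k=1$ this is $1/p^2$. For functions of $x_1,\dots,x_k$, let $\sim$ denote equality modulo $\sum_jD_{x_j}\big(\C(x)^{\otimes k}\big)$.

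\begin{thm}\label{maink}
Let $A,B$ be non-resonant and $\Lambda=\lambda_0\cdots\lambda_{n_1+w-k-1}$. For all $r_1,\dots,r_{m-k}\in P_{n_1+m-k}$,
\[
\Lambda\,\big|[Wr_1],\dots,[Wr_{m-k}],\Phi(x_1,y),\dots,\Phi(x_k,y)\big|\ \sim\ c\,\det\big(\psi_i(x_j)\big),
\]
where
\[
c=\pm\frac{\prod_i(n_i-n_1)!}{V}\,N_W(A)\,|(Lx^j)_{j<n_1},r_1,\dots,r_{m-k}|.
\]
\end{thm}
\begin{proof}
Put $r_{m-k+i}=x^{n_i+m-k}$ for $i=1,\dots,k$. We have
\[
\prod_{j\in I,\ j>n_1}\ \prod_i|j-n_i|=\frac CV\prod_i(n_i-n_1)!\,.
\]
So Proposition \ref{detk}, together with \eqref{red} and \eqref{Llead}, gives
\begin{equation}\label{cval}
\Lambda\prod_i\lambda_{n_i+w-k}\cdot\big|[Wr_1],\dots,[Wr_m]\big|=c.
\end{equation}
If $[Wr_1],\dots,[Wr_{m-k}]$ are dependent, both sides in the theorem vanish. Assume that they are independent.

Let $Z$ be the space of functionals vanishing on $E\,\C[y]$ and on $WP_{m-k}$. Clearly $\dim Z\ge k$. Each $\ell\in Z$ kills $WL\,\C[y]$ by \eqref{EKW}, and hence kills $WP_{n_1+m-k}$ by \eqref{Llead}. So $Z$ is the annihilator of $[Wr_1],\dots,[Wr_{m-k}]$. It has a basis $\ell_1,\dots,\ell_k$ such that, for all $f_1,\dots,f_k$,
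\[
\big|[Wr_1],\dots,[Wr_{m-k}],[f_1],\dots,[f_k]\big|=\det\big(\ell_i(f_j)\big).
\]

Let $\ell\in Z$. By Lemma \ref{pade}, the function $R=\ell(\Phi)-D(Q/W)$ equals $D(G/W)$. The formal adjoint of \eqref{EKW} gives $K^*R=L^*G$. Since $G=O(x^{k-m-1})$, we have $L^*G=O(x^{-1})$. The coefficient of $x^{-j-1}$ in $L^*G$ is $\ell(WLy^j)=0$. Thus $K^*R=0$. By \eqref{jacobi}, $\psi_iKq$ is a constant multiple of $\big(\Wr(u_1,\dots,\widehat{u_i},\dots,u_k,q)/W\big)'$, so $K^*\psi_i=0$. The $\psi_i$ are independent and $K^*$ has order $k$. Hence
\[
\ell(\Phi)\sim R=\sum_jc_j(\ell)\,\psi_j
\]
for some linear functions $c_j$ on $Z$.

Put $\mu_j(\ell)=\ell(Wr_{m-k+j})$. If $\mu_i(\ell)=0$ for all $i<j$, then $\ell$ kills $WP_{n_j+m-k}$ by \eqref{Llead}, and \eqref{lead} gives
\[
R=\lambda_{n_j+w-k}\,\mu_j(\ell)\,x^{k-1-w-n_j}+\dots.
\]
So $c_j-\lambda_{n_j+w-k}\mu_j$ is a linear combination of $\mu_1,\dots,\mu_{j-1}$. By \eqref{cval}, $\Lambda\det\big(c_j(\ell_i)\big)=c$. Finally,
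\[
\det\big(\ell_i(\Phi(x_j,y))\big)\sim\det\big(c_j(\ell_i)\big)\det\big(\psi_i(x_j)\big).\qedhere
\]
\end{proof}

For $r_i=x^{i-1}u_1$, the determinant in $c$ is the Jacobian at $u_1$ of the higher order Heine--Stieltjes problem studied in \cite{Sh}, in which only the term of order zero in $L$ varies.

\end{document}
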